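\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{deff}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Om}{\Omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ov}{\overline}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\nn}{\mathfrak{n}}
\DeclareMathOperator{\dv}{div}

\title[Swarm-Colony Development with Vanishing Diffusion]{{\it Proteus Mirabilis} Swarm-Colony Development with Vanishing Diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct global weak solutions to an age-structured model for the swarming of {\it Proteus mirabilis} when the diffusivity vanishes identically or below a threshold, two cases left open by Lauren\c{c}ot and Walker. For radial data no comparison between diffusion and drift is needed. Without symmetry, the result covers a pure drift driven by the biomass as well as Ayati's threshold diffusion. We also show that existence can fail if young cells do not contribute to the biomass.
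\end{abstract}

\maketitle

\section{Introduction}

On an agar plate, the bacterium {\it Proteus mirabilis} grows into a colony made of concentric terraces. Two cell types produce this pattern. {\it Swimmer cells} divide but stay in place. Some of them turn into {\it swarmer cells}, which elongate as they age, migrate in groups when enough of them are present, and eventually break up into swimmers again.

Models of this cycle were introduced in \cite{Ay,ES,MKK}. We study the version due to Lauren\c{c}ot and Walker \cite{LW}. Its unknowns are the density $u(t,a,x)$ of swarmers of age $a>0$ and the density $v(t,x)$ of swimmers, where $t>0$ and $x$ lies in a smooth bounded domain $\Om\subset\R^N$ with outer normal $\nu$. They obey
\begin{align}
\partial_tu+\partial_au&=\dv\big(D(\Lambda)\nabla u+uE(\Lambda,v)\nabla\Lambda\big)-\mu(a)u,\label{1}\\
\partial_tv&=\big(g(v)-\xi(v)\big)v+\int_0^\infty b(a)\mu(a)u\,\rd a,\label{2}\\
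\Lambda(t,x)&=\int_0^\infty\lambda(a)u(t,a,x)\,\rd a,\label{3}
\end{align}
together with
\begin{gather}
u(t,0,x)=\xi(v)v,\qquad D(\Lambda)\partial_\nu u+uE(\Lambda,v)\partial_\nu\Lambda=0\ \text{ on }\partial\Om,\label{4}\\
u(0,a,x)=u^0(a,x),\qquad v(0,x)=v^0(x).\label{5}
\end{gather}
The operators $\nabla$, $\dv$, and $\Delta$ act on $x$. The function $\Lambda$ is the motile biomass, and $g$, $\xi$, and $\mu$ are the rates of growth, differentiation, and dedifferentiation. A typical weight is $\lambda(a)=m_0\one_{[a_0,\infty)}(a)e^{a/\tau}$ with $a_0\ge0$.

For $E\equiv0$, solutions were constructed in \cite{Fr} with non-degenerate $D$, and in \cite{LW0} with $D$ vanishing only at zero. The drift was included in \cite[Theorem~2.2]{LW}, which gives global weak solutions if, among other conditions, $D>0$ on $(0,\infty)$ and $\inf\lambda>0$. Remarks~4.4 and~4.6 of that paper single out three situations of biological interest that are left out. The first is migration by drift alone, $D\equiv0$. The second is a threshold for motion, as in Ayati's model \cite{Ay}, where $D(r)=D_0(r-r_0)_+$ and $E=D'$. The third is a weight with $a_0>0$.

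When $D\equiv0$, equation \eqref{1} resembles the models of tissue growth in which several species are driven by a common pressure. Existence for these is known in any dimension \cite{GPS,Ja1,PX}, also with a trait or age variable (see \cite{Da} and \cite[Section~3]{Wi}). Recent work allows different advections \cite{MM,Sk} and, in one dimension, different mobilities \cite{El}. In these papers weak convergence of the individual densities suffices for the reaction terms. It does not suffice here, because \eqref{2} and \eqref{4} are nonlinear in $v$ and \eqref{2} has no smoothing effect. Strong compactness of the densities was obtained in \cite{CFSS} in one dimension, and in \cite{BHIM} in the absence of vacuum. The closest result is that of Jacobs \cite{Ja2}. It allows vacuum and concerns power-law pressures on $\R^N$, growth terms proportional to the densities, and data obeying a bound of Aronson--B\'enilan type. It does not cover thresholds, mobilities depending on $v$, or births into the vacuum.

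In this article we address the three situations above. Theorem~\ref{T} gives global solutions in the first two: for general coefficients if the data are radial, as in \cite{Ay}, and under a structural condition otherwise. Theorem~\ref{T2} shows that in the third there may be no solution at all.

Let us describe the approach. The biomass solves a scalar equation with diffusivity $D(\Lambda)+\Lambda E(\Lambda,v)$, and is compact where this is positive. The other age averages of $u$ are not regularized where $D$ vanishes. We therefore show, in the spirit of \cite{Li}, that their oscillations can only come from oscillations of the source terms, and we conclude by Osgood's lemma. In the radial case this rests on the decay of the total variation of the age composition, an idea used in \cite{CFSS}. For a pure drift we use the commutator method of \cite{DL,LL} where $\Lambda>0$. We then remove the vacuum by a cut-off built from the Baiocchi transform \cite{Ba}, which makes Aronson--B\'enilan estimates unnecessary. For a threshold we average a commutator over many scales, as in \cite{BJ,CD}. This shows that oscillations can only arise where a front invades resting cells, and there diffusion destroys them at once.

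\section{Existence}

We set
$$A(r,s):=D(r)+rE(r,s)$$
and make the following assumptions.
\begin{itemize}
\item[$(H_1)$] $g$ and $\xi$ are bounded and locally Lipschitz on $[0,\infty)$, and $\xi\ge0$.
\item[$(H_2)$] $\lambda\in\C^1([0,\infty))$ is positive, $b$ and $\mu$ are measurable and non-negative, and $\lambda'/\lambda$, $\mu$, and $b\mu/\lambda$ are bounded.
\item[$(H_3)$] $D\ge0$ is locally Lipschitz on $[0,\infty)$ and $E\ge0$ is locally bounded on $[0,\infty)^2$. There is a threshold $r_0\ge0$ such that $A(r,s)=0$ for $0<r\le r_0$ and $A(r,s)>0$ for $r>r_0$. On $\{r>r_0\}$, $D$ is of class $\C^2$, $E$ is continuous, and $(rD'(r))^2/A(r,s)$ is bounded on bounded sets.
\end{itemize}
The last condition only serves to give a meaning to the weak formulation. It holds if $E=D'$. It also holds for every non-negative $D\in\C^2([0,\infty))$, since Taylor's formula and $D(r\pm h)\ge0$ for $0<h\le r$ give $r|D'(r)|\le C\sqrt{D(r)}$ on bounded sets. We write $\Om_T:=(0,T)\times\Om$, and $\iint$ denotes the integral over $\Om_T$.

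\begin{deff}\label{D}
Two non-negative, locally integrable functions $u$ and $v$ form a global weak solution to \eqref{1}-\eqref{5} if the following holds for every $T>0$. First,
\begin{gather*}
\Lambda,\ v,\ \partial_tv\in L_\infty(\Om_T),\qquad(\Lambda-k)_+\in L_2(0,T;W_2^1(\Om))\ \text{ for all }k>r_0,\\
\big(A(\Lambda,v)/\Lambda\big)^{1/2}\,\nabla\Lambda\in L_2(\Om_T),
\end{gather*}
where products with $\nabla\Lambda$ are understood to be zero on $\{\Lambda\le r_0\}$. Second, \eqref{2} holds a.e.\ and $v(0)=v^0$. Third,
\begin{equation}\label{weak}
\begin{split}
&\iint\!\int_0^\infty\big(\partial_t\varphi+\partial_a\varphi-\mu\varphi+D(\Lambda)\Delta\varphi\big)u\,\rd a+\iint\varphi|_{a=0}\,\xi(v)v\\
&\quad+\int_\Om\int_0^\infty\varphi|_{t=0}\,u^0\,\rd a\,\rd x=\iint\big(E(\Lambda,v)-D'(\Lambda)\big)\nabla\Lambda\cdot\int_0^\infty u\nabla\varphi\,\rd a
\end{split}
\end{equation}
whenever $\varphi\in\C_c^2([0,T)\times[0,\infty)\times\bar\Om)$ and $\partial_\nu\varphi=0$ on $\partial\Om$.
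\end{deff}

Under the hypotheses of \cite{LW} this is the notion of solution used there, with one difference: we ask $\partial_tv$ to be bounded, rather than continuous in time with values in $L_\infty(\Om)$. Such continuity cannot be expected when discontinuities of $u$ are transported.

\begin{thm}\label{T}
Assume $(H_1)$--$(H_3)$. Let $u^0,v^0\ge0$ be measurable, with $v^0$ and $\Lambda^0:=\int_0^\infty\lambda u^0\,\rd a$ in $L_\infty(\Om)$. Then \eqref{1}-\eqref{5} has a global weak solution in each of the following cases.
\begin{itemize}
\item[(i)] $\Om$ is an interval, or $\Om$ is a ball and $u^0,v^0$ are radial in $x$.
\item[(ii)] $r_0=0$, and the closure of $\{r>0\,;\,D(r)=0\}$ has an open neighborhood $I$ in $[0,\infty)$ on which $E(r,s)$ is a locally Lipschitz function of $r$ alone.
\item[(iii)] $r_0>0$, $D>0$ on $(r_0,\infty)$, and there is $r_1>r_0$ such that, for every $R>0$ and some $\kappa_R\ge1$,
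$$\kappa_R^{-1}D'(r)\le E(r,s)\le\kappa_RD'(r),\qquad r_0<r<r_1,\quad0\le s\le R.$$
\end{itemize}
\end{thm}

The setting of \cite[Theorem~2.2]{LW} falls under (ii) with $I=\emptyset$. Even there, Theorem~\ref{T} dispenses with the monotonicity of $D$, the two-sided bound on $E$, and the $L\ln L$ condition on $u^0$. If $E=E(\Lambda)$ is smooth and positive for $\Lambda>0$, then (ii) admits every non-negative $D\in\C^2([0,\infty))$, in particular $D\equiv0$. Case (iii) contains the diffusion term $\Delta\big(D_0(\Lambda-r_0)_+u\big)$ of \cite{Ay}, in any domain. What is not covered is listed in Remark~\ref{open}.

The positivity of $\lambda$ cannot be dropped, either here or in \cite{LW}.

\begin{thm}\label{T2}
Let $\Om=(-2,2)$, $b(a)=e^a$, $\mu=\one_{[1,\infty)}$, and $\lambda=b\mu$. Let $D(r)=\kappa r^2$ with $\kappa\in[0,1]$, and let $E=E(r)$ be smooth and positive with $E(r)=1-\kappa r$ on $[0,1/2]$. There is a Lipschitz function $u^0\ge0$ with compact support in $(0,\infty)\times\bar\Om$ such that, whatever $g$, $\xi$, and $v^0$ are, no pair $(u,v)$ meets the conditions of Definition~\ref{D} for any $T>0$.
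\end{thm}

For $\kappa>0$, these coefficients $D$ and $E$ are among those allowed in \cite{LW}.

\section{A Regularized Problem}

We work with $U:=\lambda u$ and write $\rho$ for the biomass. Put
$$\gamma:=\lambda'/\lambda-\mu,\qquad\beta:=b\mu/\lambda,\qquad B(s):=\lambda(0)\xi(s)s,$$
and let $L>0$ be a bound for $|\gamma|$, $\beta$, $|g-\xi|$, and $\lambda(0)\xi$.

We extend $D$ and $E$ evenly, mollify them, and add a small constant to $D$. This gives smooth $D_n\ge1/n$ and $E_n\ge0$, locally bounded uniformly in $n$, with the following properties. We have $D_n\ge D$ on $[0,n]$, and $D_n\to D$ locally uniformly on $[0,\infty)$ and in $\C^1_{loc}((r_0,\infty))$. Also, $E_n\to E$ locally uniformly on $\{r>0,\ r\ne r_0\}$. In case (ii), $A_n:=D_n+rE_n$ is independent of $s$ and uniformly Lipschitz on each compact subset of $I$ for large $n$.

Let $e^{t\Delta}$ be the Neumann heat semigroup and $\tilde v:=e^{\Delta/n}v$. With the no-flux boundary condition, put
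$$\mathcal AY:=\dv\big(D_n(\rho)\nabla Y+YE_n(\rho,\tilde v)\nabla\rho\big).$$
The regularized problem is
\begin{equation}\label{reg}
\begin{gathered}
\partial_tU+\partial_aU=\mathcal AU+\gamma U,\qquad U|_{a=0}=B(v),\qquad\rho=\int_0^\infty U\,\rd a,\\
\partial_tv=(g-\xi)(v)v+\int_0^\infty\beta U\,\rd a,\\
U|_{t=0}=U_n^0:=e^{\Delta/n}(\lambda u^0)+n^{-1}\one_{(0,1)}(a),\qquad v(0)=v^0.
\end{gathered}
\end{equation}

\subsection{Global Existence}

If $\rho$, $\nabla\rho$, and $v$ are bounded, then $\mathcal A$ generates a positive, mass-preserving evolution operator $S(t,s)$ on $L_2(\Om)$. The equation for $U$ then means
\begin{equation}\label{char}
U(t,a)=\exp\Big(\int_{(a-t)_+}^a\gamma\Big)\times\begin{cases}S(t,0)U_n^0(a-t),&a>t,\\ S(t,t-a)B(v(t-a)),&a<t.\end{cases}
\end{equation}
For $\chi\in L_\infty(\R)$ consider the age average $w_\chi(t):=\int_0^\infty\chi(a-t)U(t,a)\,\rd a$. It belongs to $L_2(0,T;W_2^1(\Om))$ and solves
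\begin{equation}\label{mom}
\partial_tw_\chi=\mathcal Aw_\chi+h_\chi,\qquad h_\chi:=\chi(-t)B(v)+\int_0^\infty\chi(a-t)\gamma(a)U\,\rd a.
\end{equation}
Define $\varpi\in L_1(\R)$ by $\varpi:=\one_{(-T,1)}+\one_{(0,\infty)}\int_\Om\lambda u^0\,\rd x$. By \eqref{char}, for $t\le T$,
\begin{equation}\label{mass}
\int_\Om U(t,a)\,\rd x\le C\varpi(a-t),\qquad\|w_\chi(t)\|_1\le C\int_\R|\chi|\varpi,
\end{equation}
where $C$ depends only on $L$, $T$, $|\Om|$, and $\|v\|_\infty$.

\begin{rem}\label{R}
Let $\psi\in L_\infty(0,\infty)$ be extended by zero. The map $t\mapsto\chi\,\psi(\cdot+t)$ is continuous with values in $L_1(\R;\varpi)$. By \eqref{mass}, $\int_0^\infty\chi(a-t)\psi(a)U\,\rd a$ is therefore approximated in $L_\infty(0,T;L_1(\Om))$ by functions which equal some $w_{\chi_j}$ on each interval of a partition of $(0,T)$, with $\|\chi_j\|_\infty\le\|\chi\|_\infty\|\psi\|_\infty$. The approximation is uniform among all $U$ obeying \eqref{mass}.
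\end{rem}

Below, $W_q^{1,2}$ is the space of functions with one time derivative and two space derivatives in $L_q$. We put $R(t):=(1+\|\Lambda^0\|_\infty+\|v^0\|_\infty)e^{2Lt}$.

\begin{prop}\label{P}
For all $n$ and $T$, problem \eqref{reg} has a non-negative solution on $(0,T)$ with $\rho\in W_q^{1,2}(\Om_T)$ for all $q<\infty$, and
$$e^{-Lt}/n\le\rho\le R(t),\qquad0\le v\le R(t).$$
If the data are radial, so is the solution.
\end{prop}

\begin{proof}
Let $\mathcal K\subset L_1(\Om_T)^2$ be the closed convex set of pairs $(\bar\gamma,\bar s)$ with $|\bar\gamma|\le L$ and $0\le\bar s\le LR(t)$. For radial data we only admit radial pairs. Given such a pair, we solve $\partial_tv=(g-\xi)(v)v+\bar s$ with $v(0)=v^0$, and then
$$\partial_t\rho=\dv\big(A_n(\rho,\tilde v)\nabla\rho\big)+\bar\gamma\rho+B(v),\qquad\partial_\nu\rho=0,\qquad\rho(0)=e^{\Delta/n}\Lambda^0+1/n.$$
Comparison gives the stated bounds. The second problem is scalar and uniformly parabolic. By the H\"older, gradient, and $L_q$ estimates of \cite{LSU,Lie}, it has a unique solution in $W_q^{1,2}(\Om_T)$, bounded uniformly over $\mathcal K$.

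Define $U$ by \eqref{char}. Both $\rho$ and $w_1=\int U\,\rd a$ solve an equation $\partial_tY=\mathcal AY+\hat\gamma Y+B(v)$ with some $|\hat\gamma|\le L$, and they have the same initial value. Hence $e^{-2Lt}\rho\le w_1\le e^{2Lt}\rho$, and
$$(\bar\gamma,\bar s)\mapsto\Big(\frac1{w_1}\int_0^\infty\gamma U\,\rd a,\ \frac\rho{w_1}\int_0^\infty\beta U\,\rd a\Big)$$
maps $\mathcal K$ into itself. By \eqref{mom} and the Aubin--Lions lemma, each $w_\chi$ stays in a compact subset of $L_1(\Om_T)$. Remark~\ref{R} then shows that the map has relatively compact range. It is continuous, by this compactness and the uniqueness at each step. Schauder's theorem provides a fixed point. There $\rho$ and $w_1$ solve the same linear problem, so they coincide.
\end{proof}

\subsection{Uniform Bounds}

Let $(U_n,\rho_n,v_n)$ be such a solution on $(0,n)$. We fix $T$, put $R:=R(T)$, and consider $n>T$. We also fix $\chi$ with $|\chi|\le1$. Let $w_n$ and $h_n$ be the corresponding functions in \eqref{mom}, and let $f_n$ be the source for $\chi\equiv1$. Constants $C$ do not depend on $n$ or $\chi$. Writing $A_n$ for $A_n(\rho_n,\tilde v_n)$, we put
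$$c_n:=w_n/\rho_n\in[-1,1],\quad d_n:=\rho_nD_n(\rho_n),\quad J_n:=A_n\nabla\rho_n,\quad G_n:=d_n\nabla c_n,$$
and $F_n:=c_nJ_n+G_n$. Then, with no flux through $\partial\Om$,
\begin{gather}
\partial_t\rho_n=\dv J_n+f_n,\qquad\partial_tw_n=\dv F_n+h_n,\label{eq}\\
|f_n|,\ |h_n|\le B(v_n)+L\rho_n\le f_n+2L\rho_n.\label{src}
\end{gather}

We record three consequences. The chain rule gives
\begin{equation}\label{ent}
\partial_t(\rho_nc_n^2)+2d_n|\nabla c_n|^2=\dv(c_n^2J_n+2c_nG_n)+2c_nh_n-c_n^2f_n.
\end{equation}
If $\theta\ge0$ is a bounded Borel function with bounded support and $\eta(r):=\int_0^\infty\theta(k)(k-r)_+\,\rd k$, it also gives
\begin{equation}\label{kin}
\partial_t\eta(\rho_n)+\theta(\rho_n)A_n|\nabla\rho_n|^2=\dv(\eta'(\rho_n)J_n)+\eta'(\rho_n)f_n.
\end{equation}
Finally, let $k$ be bounded and locally in $W_2^{1,2}$, and put
$$\mathcal L_nk:=\rho_n\partial_tk-J_n\cdot\nabla k-\dv(d_n\nabla k).$$
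Then $(\partial_t-\mathcal A)(w_n-k\rho_n)=h_n-kf_n-\mathcal L_nk$, and Kato's inequality yields
\begin{equation}\label{kato}
\partial_t|w_n-k\rho_n|\le\dv\big(|c_n-k|J_n+d_n\nabla|c_n-k|\big)+|h_n-kf_n-\mathcal L_nk|.
\end{equation}
If $k\in W_2^{1,2}(\Om_T)$ and $\partial_\nu k=0$, this may be integrated over $\Om$.

\begin{lem}\label{L1}
For $\theta$ as above and every number $k>0$,
\begin{gather}
\iint\theta(\rho_n)A_n|\nabla\rho_n|^2\le C\int_0^\infty r\theta(r)\,\rd r,\qquad\iint d_n|\nabla c_n|^2\le C,\label{diss}\\
\iint B(v_n)\one_{\{\rho_n<k\}}\le Ck.\label{birth}
\end{gather}
Moreover, $(U_n)$ is relatively weakly compact in $L_1((0,T)\times(0,\infty)\times\Om)$.
\end{lem}

\begin{proof}
Both $\eta(r)$ and $-r\eta'(r)$ lie between $0$ and $\int r\theta(r)\,\rd r$, and $f_n\ge B(v_n)-L\rho_n$. Integrating \eqref{kin} thus bounds $\iint\big(\theta(\rho_n)A_n|\nabla\rho_n|^2+|\eta'(\rho_n)|B(v_n)\big)$ by $C\int r\theta(r)\,\rd r$. The choice $\theta=k^{-1}\one_{(k,2k)}$ gives \eqref{birth}. Integrating \eqref{ent} completes \eqref{diss}.

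For $K\ge1$, the function $Ke^{2Lt}\rho_n$ is a supersolution of the equation that $U_n$ solves along the lines $a-t=\mathrm{const}$. Therefore
\begin{multline*}
\int_\Om\int_0^\infty\big(U_n(t)-Ke^{2Lt}\rho_n(t)\big)_+\,\rd a\,\rd x\\
\le C\int_\Om\int_0^\infty(\lambda u^0-K\Lambda^0)_+\,\rd a\,\rd x+C\iint\big(B(v_n)-K\rho_n\big)_+,
\end{multline*}
where we used that $e^{\Delta/n}$ is positive and preserves mass. The first term on the right tends to zero as $K\to\infty$, since $u^0=0$ a.e.\ where $\Lambda^0=0$. The second is at most $C/K$ by \eqref{birth} with $k=LR/K$. Thus $(U_n)$ is uniformly integrable. It is tight by \eqref{mass}, and the Dunford--Pettis theorem applies.
\end{proof}

The next lemma is proved by a classical alternative, see \cite{DB}. We include the argument because $A_n$ depends on $v_n$.

\begin{lem}\label{L2}
The functions $(\rho_n-r_0)_+$ are equicontinuous on $[\tau,T]\times\bar\Om$ for each $\tau>0$.
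\end{lem}

\begin{proof}
Fix $\delta>0$; the constants in this proof depend on it. We have $A_n+|f_n|\le C$ everywhere, and $A_n\ge a_\delta>0$ where $\rho_n\ge r_0+\delta$. After flattening the boundary and reflecting evenly, it suffices to consider interior cylinders $Q_\ell:=(t_0-\ell^2,t_0]\times B_\ell(x_0)$. We claim that, for some $\kappa\in(0,1/4)$ and all small $\ell$, uniformly in $n$ and in $(t_0,x_0)$ with $t_0\ge\tau$, one of the following holds:
$$\sup_{Q_\ell}\rho_n\le r_0+4\delta,\qquad\inf_{Q_{\kappa\ell}}\rho_n\ge r_0+\delta,\qquad\sup_{Q_{\kappa\ell}}\rho_n\le\sup_{Q_\ell}\rho_n-\kappa.$$

Let $k_j:=r_0+(1+2^{-j})\delta$, $\ell_j:=(1+2^{-j})\ell/4$, and $Y_j:=|\{\rho_n<k_j\}\cap Q_{\ell_j}|/|Q_\ell|$. Let $\zeta_j$ be a parabolic cut-off between $Q_{\ell_{j+1}}$ and $Q_{\ell_j}$. Testing \eqref{eq} with $(k_j-\rho_n)_+\zeta_j^2$ shows that the squared norm of $\zeta_j(k_j-\max\{\rho_n,r_0+\delta\})_+$ in $L_\infty(L_2)\cap L_2(W_2^1)$ is at most $C4^j\ell^NY_j$. The parabolic Sobolev inequality gives $Y_{j+1}\le C16^jY_j^{1+2/(N+2)}$. So the second alternative holds if $Y_0\le\ve_0$, for some $\ve_0>0$.

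Suppose that $Y_0>\ve_0$ and that the first alternative fails. The function $\sup_{Q_\ell}\rho_n-\max\{\rho_n,r_0+2\delta\}$ is a non-negative supersolution of an equation with diffusivity $\max\{A_n,a_\delta\}$ and bounded source. It exceeds $2\delta$ on a fixed fraction of $Q_{\ell/2}$, hence on a fixed fraction of $Q_{\ell/2}\cap\{t<t_0-\ve_0\ell^2/8\}$. The weak Harnack inequality \cite[Chapter~VI]{Lie} bounds it from below by $2\kappa-C\ell^2$ on $Q_{\kappa\ell}$, for a suitable $\kappa$. This proves the claim.

The third alternative can occur at most $R/\kappa$ times in a row. Thus, on a cylinder whose size is bounded from below, either $(\rho_n-r_0)_+\le4\delta$, or the equation is uniformly parabolic and the De Giorgi--Nash estimate applies.
\end{proof}

\section{Passing to the Limit}

\subsection{Weak Limits}

We pass to subsequences without relabeling, and a bar denotes a weak limit in $L_2(\Om_T)$. Only countably many such limits will be needed. Let $U,\rho,w,f,h,J,G,F$ be the weak limits of $U_n,\rho_n,\dots,F_n$. They satisfy \eqref{eq}, and $\rho_n(t)\rightharpoonup\rho(t)$ and $w_n(t)\rightharpoonup w(t)$ for every $t$, with weakly continuous limits. We put $c:=w/\rho$. Quotients by $\rho$ are zero on $\{\rho=0\}$. On that set $\rho_n\to0$ in $L_1$, so \eqref{src} and \eqref{birth} give
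\begin{equation}\label{src2}
|f|,\ |h|\le f+2L\rho,\qquad f=h=0\ \text{ a.e.\ on }\{\rho=0\}.
\end{equation}

By Lemma~\ref{L2}, $(\rho_n-r_0)_+\to(\rho-r_0)_+$ locally uniformly in $(0,T]\times\bar\Om$. Hence
$$P:=\{\rho>r_0\},\qquad P_D:=\{(t,x)\in P\,;\,D(\rho)>0\}$$
are open in $(0,T)\times\bar\Om$. For $k>r_0$, \eqref{diss} gives
$$\limsup_{n\to\infty}\iint\big(|J_n|^2+|G_n|^2\big)\one_{\{\rho_n\le k\}}\le C(k-r_0)+C\sup_{r\le k}rD(r).$$
Letting $k\downarrow r_0$ we find
\begin{equation}\label{noflux}
J_n\to0\quad\text{and}\quad G_n\to0\quad\text{in }L_1(\Om_T\setminus P).
\end{equation}

We measure oscillations by
$$\oo:=\ov{|\rho_n-\rho|}\le2\rho,\qquad\ee:=\ov{|w_n-c\rho_n|}\le2\rho,$$
so that $\ov{|w_n-w|}\le\oo+\ee$. Clearly $\oo=0$ in $P$, and $\oo\equiv0$ if $r_0=0$. Locally in $P_D$, the gradients of $w_n$ are bounded in $L_2$ by \eqref{diss}. The Aubin--Lions lemma gives
\begin{equation}\label{PD}
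\ee=0\quad\text{in }P_D.
\end{equation}
With $H:=\ov{\rho_nc_n^2}$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{m}
\ee^2\le\rho\,\ov{\rho_n(c_n-c)^2}=\rho H-w^2=:m.
\end{equation}
The initial data converge strongly, so \eqref{ent} implies $\int_\Om H(t)\le\int_\Om(w^2/\rho)(0)+Ct$ for a.e.\ $t$. By convexity, $\int_\Om(w^2/\rho)(t)$ is lower semicontinuous at $t=0$. The same argument applies to $\rho_n^2$. Therefore
\begin{equation}\label{init}
\operatorname*{ess\,lim}_{t\downarrow0}\int_\Om(\oo+\ee)(t)\,\rd x=0,\qquad\operatorname*{ess\,liminf}_{t\downarrow0}\,(\oo+\ee)(t,x)=0\ \text{ for a.e.\ }x.
\end{equation}

Now put $\Theta(X):=X\ln(e+1/X)$, which is increasing and concave, and
\begin{gather*}
X(t):=\int_0^t\!\int_\Om\big(\ov{|f_n-f|}+\ov{|h_n-h|}\big),\\
\Sigma:=\ov{|f_n-f|}+\ov{|h_n-h|}+(|f|+|h|)\,\oo/\rho\in L_\infty(\Om_T).
\end{gather*}
The main estimate of the paper is the following.

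\begin{prop}\label{key}
In each of the cases {\rm(i)--(iii)} and for a.e.\ $t\in(0,T)$,
\begin{gather}
\int_\Om\oo(t)+\int_0^t\!\int_\Om\Sigma\le C\,\Theta(X(t)),\label{k1}\\
\int_\Om\ee(t)\le C\int_0^t\!\int_\Om\Sigma.\label{k2}
\end{gather}
\end{prop}

Estimate \eqref{k1} is trivial for $r_0=0$ and is proved for $r_0>0$ in Section~\ref{S2}. We prove \eqref{k2} in Sections~\ref{S3}--\ref{S5}.

\subsection{Below the Threshold}\label{S2}

Let $r_0>0$, so that (i) or (iii) holds, and put $z:=(r_0-\rho)_+$. Outside $P$ we have $\limsup\rho_n\le r_0$, whence $\oo=2\,\ov{(\rho_n-\rho)_+}\le2z$.

If $\theta=0$ on $[0,r_0]$, then $\eta$ is affine there and we can pass to the limit in \eqref{kin}. For $0\le\zeta\in\C_c^\infty(\Om_T)$ we obtain
\begin{equation}\label{nk}
\lim_{n\to\infty}\iint\zeta\,\theta(\rho_n)A_n|\nabla\rho_n|^2=\int_{r_0}^\infty\theta(k)\nn_k(\zeta)\,\rd k,
\end{equation}
where $\nn_k(\zeta):=\iint\big[(k-\rho)_+\partial_t\zeta+\one_{\{\rho<k\}}(J\cdot\nabla\zeta-f\zeta)\big]$. By \eqref{noflux}, $\nn_k(\zeta)\to\nn(\zeta)$ as $k\downarrow r_0$, where
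\begin{equation}\label{n}
\nn:=-\partial_tz-f\one_{\Om_T\setminus P}\ge0.
\end{equation}

For $x\in\Om$ let $P_x:=\{t\,;\,(t,x)\in P\}$, and let $O_x:=(0,T)\setminus\ov{P_x}$ be the set of resting times. We will use the following fact twice.
\begin{itemize}
\item[$(*)$] Let $Y\ge0$ vanish a.e.\ on $P_x$, and let $Y'$ be bounded above by a function in $L_{1,loc}(0,T)$. Then $Y=0$ a.e.\ outside $O_x$, and $Y(\tau+)=0$ whenever $\tau>0$ is the left endpoint of a component of $O_x$.
\end{itemize}
Indeed, $Y$ has one-sided limits and no upward jumps. Each such $\tau$, and all but countably many points of $\ov{P_x}$, are limits from the left of points of the open set $P_x$.

In case (iii), let $p(r):=rD(r)$ for $r\le r_1$, continued affinely with slope $p'(r_1)>0$. On $(r_0,R]\times[0,R]$, the function $A$ is comparable to $p'$, and $rD$ is comparable to $p$. For each $k>r_0$ and large $n$, $A_n$ is comparable to $p'$ on $[k,R]\times[0,R]$, with constants independent of $k$. We write $p$ for $p(\rho)$, which belongs to $L_2(0,T;W_2^1(\Om))$ by \eqref{diss}.

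The next lemma says that fluxes do not act during resting times. It needs a proof because the complement of $P$ may have positive measure and no interior.

\begin{lem}\label{loc}
Let $Y,Z\in L_\infty(\Om_T)$ satisfy $\partial_tY\le\dv W+Z$ in $\Om_T$. Assume that $W=\pm J$, or that {\rm(iii)} holds and $|W|\le C(|J|+\sqrt p\,\Gamma)$ for some $\Gamma\in L_2(\Om_T)$. Then, for a.e.\ $x$, $\partial_tY(\cdot,x)\le Z(\cdot,x)$ in $O_x$.
\end{lem}

\begin{proof}
Fix rational $t_1<t_2$ and $0\le\psi\in\C_c^\infty(t_1,t_2)$. Let $K$ be the set of $x$ with $P_x\cap(t_1,t_2)=\emptyset$. By separability it suffices to show that
\begin{equation}\label{goal}
\int(\psi'Y+\psi Z)\,\rd t\ge0\quad\text{a.e.\ on }K.
\end{equation}

In case (i), the field $\int\psi J\,\rd t$ is one-dimensional or radial, and has bounded divergence by \eqref{eq}. It is thus locally Lipschitz away from the center. It vanishes a.e.\ on $K$ by \eqref{noflux}, and hence so does its divergence. This gives \eqref{goal}.

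In case (iii), we test the equation for $\rho_n$ with $(p(\rho_n)-p(k))_+\zeta^2$, where $0\le\zeta\in\C_c^\infty(\Om_T)$, and use Young's inequality. Letting $n\to\infty$ and then $k\downarrow r_0$ gives
\begin{equation}\label{cacc}
\iint\zeta^2\big(|\nabla p|^2+|J|^2\big)\le C\iint\big[p^2|\nabla\zeta|^2+p\,\zeta(\zeta+|\partial_t\zeta|)\big].
\end{equation}
Let $x_0$ be a density point of $K$ which is a Lebesgue point of $\int\Gamma^2\rd t$ and of the integral in \eqref{goal}. With $B_\ell:=B_\ell(x_0)$ put
$$\mathcal E(\ell):=\ell^{-N-2}\int\!\!\int_{B_\ell}\psi^2\big(|\nabla p|^2+|J|^2\big),\qquad\mathcal P(\ell):=\ell^{-N-4}\int\!\!\int_{B_\ell}\psi^2p^2.$$
For $t\in(t_1,t_2)$, $p(t)$ vanishes on $K$. The H\"older and Sobolev--Poincar\'e inequalities thus give $\mathcal P(\ell)\le o(1)\mathcal E(\ell)$ as $\ell\to0$. Taking for $\zeta$ in \eqref{cacc} the product of $\psi$ and a spatial cut-off, we find
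$$\mathcal E(\ell/2)\le C\mathcal P(\ell)+C_\psi\mathcal P(\ell)^{1/2}\le o(1)\big(\mathcal E(\ell)+1\big).$$
Hence $\mathcal E(\ell)$ and $\mathcal P(\ell)$ tend to zero along $\ell=2^{-j}$, and so does
$$\ell^{-N-1}\int\!\!\int_{B_\ell}\psi|W|\le C\mathcal E(\ell)^{1/2}+C_\psi\mathcal P(\ell)^{1/4}\Big(\ell^{-N}\int\!\!\int_{B_\ell}\Gamma^2\Big)^{1/2}.$$
Testing the inequality for $Y$ with $\psi$ times a mollifier of radius $\ell$ centered at $x_0$, we obtain \eqref{goal} at $x_0$.
\end{proof}

\begin{proof}[Proof of \eqref{k1}]
By Lemma~\ref{loc}, $\partial_t\rho=f$ in $O_x$ for a.e.\ $x$. Let $k(t)$ be the minimum of $r_0$ and a polynomial with rational coefficients. In Kato's inequality
$$\partial_t|\rho_n-k|\le\dv\big(\operatorname{sign}(\rho_n-k)J_n\big)+|f_n-k'|,$$
the flux converges weakly to $J$ by \eqref{noflux}. So, for a.e.\ $x$ and all such $k$,
$$\partial_t\ov{|\rho_n-k|}\le\ov{|f_n-f|}+|f-k'|\quad\text{in }O_x.$$
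Moreover, $\ov{|\rho_n-k|}$ differs from $\oo$ by at most $|k-\rho|$. On a component of $O_x$ we let $k\to\rho(\cdot,x)$ in $W_1^1$ and find $\partial_t\oo\le\ov{|f_n-f|}$. By \eqref{n}, $(*)$ applies to $z$. Using $\oo\le2z$ and \eqref{init}, we conclude that
$$\oo(s,x)\le y(t,x):=\int_0^t\ov{|f_n-f|}(s',x)\,\rd s'\qquad\text{for a.e.\ }s\le t.$$
In particular $\int_\Om\oo(t)\le X(t)$.

Fix $(t,x)$ with $y=y(t,x)>0$. Since $\oo\le2\rho$, we have $\oo/\rho\le3y/(\rho+y)$ on $(0,t)$. Next, \eqref{n} reads $\partial_t\min\{\rho,r_0\}\ge f\one_{\{\rho\le r_0\}}$, so
$$\int_0^t\frac{f\,\one_{\{\rho\le r_0\}}}{\rho+y}\,\rd s\le\ln\frac{r_0+y}y.$$
Together with \eqref{src2} and the boundedness of $f$, this gives $\int_0^t(|f|+|h|)\,\oo/\rho\,\rd s\le C\Theta(y)$. We integrate in $x$ and use Jensen's inequality.
\end{proof}

\subsection{Radial Solutions}\label{S3}

\begin{proof}[Proof of \eqref{k2} in case {\rm(i)}]
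All scalar functions depend on one space variable, namely $x$ or the distance to the center. Monotonicity and variation refer to this variable.

Let $\ve>0$. By \eqref{src2}, we may cut off $(f/\rho,h/\rho)$ where $\rho$ is small and smooth the result, to find smooth $\hat f,\hat h$ with
$$|\hat h|\le\hat f+2L,\qquad\iint\big(|f-\rho\hat f|+|h-\rho\hat h|\big)\le\ve.$$
Choose a smooth $k^0$ with $|k^0|\le1$, $\partial_\nu k^0=0$, and $\|w(0)-k^0\rho(0)\|_1\le\ve$. Let $k_n$ solve
$$\mathcal L_nk_n=\rho_n(\hat h-\hat fk_n),\qquad\partial_\nu k_n=0,\qquad k_n(0)=k^0.$$
This problem is uniformly parabolic with H\"older coefficients. Comparison with $\pm e^{2Lt}$ gives $|k_n|\le e^{2Lt}$. We integrate \eqref{kato} with $k=k_n$ and use $|\hat h|\oo\le|h|\oo/\rho+2|h-\rho\hat h|$, and likewise for $\hat f$. This yields
\begin{equation}\label{rad}
\limsup_{n\to\infty}\|(w_n-k_n\rho_n)(t)\|_1\le C\ve+C\int_0^t\!\int_\Om\Sigma,
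\end{equation}
with $C$ independent of $\ve$.

The evolution operator of $\mathcal L_nk=0$ preserves monotonicity. We recall the lap number argument, see \cite{Ma}. Suppose that $k(s)$ is non-decreasing, while $k(t,x_1)>\alpha>k(t,x_2)$ with $x_1<x_2$ and $t>s$. Consider, between the times $s$ and $t$, the component of $\{k>\alpha\}$ containing $(t,x_1)$ and that of $\{k<\alpha\}$ containing $(t,x_2)$. By the maximum principle both reach time $s$, where they lie in the opposite order. They would have to cross, which is impossible.

This operator also does not increase $\max k-\min k$. By the Jordan decomposition, it does not increase the total variation. Iterating Duhamel's formula, we see that the variation of $k_n(t)$ is bounded independently of $n$.

Fix $t$. Along a subsequence of any given subsequence, $k_n(t)$ converges in $L_1(\Om)$ to some $k$. Then
$$\int_\Om\rho_n(t)|k-c(t)|\to\|w(t)-k\rho(t)\|_1\le\liminf_{n\to\infty}\|(w_n-k_n\rho_n)(t)\|_1.$$
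Hence $\limsup\|(w_n-c\rho_n)(t)\|_1$ is at most twice the right-hand side of \eqref{rad}. We let $\ve\to0$ and apply Fatou's lemma in $t$.
\end{proof}

\subsection{Drift without Threshold}\label{S4}

\begin{proof}[Proof of \eqref{k2} in case {\rm(ii)}]
Now $\rho_n\to\rho$ locally uniformly. Put $V:=J/\rho$. By \eqref{init} it suffices to prove
\begin{equation}\label{sub}
\iint\ee\,(V\cdot\nabla\zeta-\partial_t\zeta)\le\iint\Sigma\zeta
\end{equation}
for Lipschitz $\zeta\ge0$ with compact support in $(0,T)\times\bar\Om$. This is a local property, and it holds in $P_D$ by \eqref{PD}. It remains to consider the open set $P_I:=P\cap\{\rho\in I\}$ and the points where $\rho=0$.

{\it Step 1: the set $P_I$.} On a small cylinder in $P_I$ and for large $n$, $A_n$ is a function of $\rho_n$ alone. If $\Phi_n'=A_n$, then $p_n:=\Phi_n(\rho_n)$ solves
$$\partial_tp_n=A_n(\rho_n)(\Delta p_n+f_n),\qquad\partial_\nu p_n=0.$$
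The coefficients are equicontinuous and bounded away from zero, so the local $W_q^{1,2}$ estimates hold for all $q<\infty$. Thus $J_n=\nabla p_n$ and $\nabla\rho_n$ converge locally uniformly in $P_I$, up to $\partial\Om$. Moreover, $\partial_t\rho$ and $\nabla V$ are locally in $L_2$.

As $D$ is non-negative and $\C^2$, its square root is locally Lipschitz on $(0,\infty)$. Hence $\sigma:=\sqrt{D(\rho)}$ is locally Lipschitz in $x$. By \eqref{diss} and $D\le D_n$, the gradients of $\sqrt{D(\rho_n)}\,c_n$ are locally bounded in $L_2$. So
$$Y:=\nabla(\sigma c)-c\nabla\sigma\in L_{2,loc}(P_I).$$
With $d:=\rho\sigma^2$, the limit of $G_n=\nabla(d_nc_n)-c_n\nabla d_n$ is $\nabla(dc)-c\nabla d=\rho\sigma Y$. Thus $F=cJ+\rho\sigma Y$, and dividing the equation for $w$ by $\rho$ gives
\begin{equation}\label{ceq}
\partial_tc=\dv(cV)-c\dv V+\dv(\sigma Y)+\frac{\sigma Y\cdot\nabla\rho+h-cf}\rho.
\end{equation}

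A superscript $\ve$ denotes convolution in $x$ with a radial mollifier $\phi_\ve\ge0$ of radius $\ve$. We write $\simeq$ for equality up to terms tending to zero in $L_{1,loc}(P_I\cap\Om_T)$. The commutator lemma \cite[Lemma~II.1]{DL} states that $\partial_j(\psi_1\psi_2)^\ve\simeq\partial_j(\psi_1\psi_2^\ve)$ if $\psi_1$, $\nabla\psi_1$, and $\psi_2$ are locally in $L_2$. It gives
\begin{gather*}
(\dv(cV)-c\dv V)^\ve\simeq V\cdot\nabla c^\ve,\qquad\sigma\nabla c^\ve\simeq Y,\\
\sigma\Delta(\sigma c)^\ve\simeq\dv(\sigma\nabla(\sigma c))^\ve-\nabla\sigma\cdot\nabla(\sigma c).
\end{gather*}
In addition,
$$\Delta(\sigma^2c)^\ve-2\sigma\Delta(\sigma c)^\ve+\sigma^2\Delta c^\ve=\int\Delta\phi_\ve(x-y)\big(\sigma(y)-\sigma(x)\big)^2c(y)\,\rd y,$$
and the right-hand side converges boundedly and a.e.\ to $2c|\nabla\sigma|^2$. Combining these relations, we find $\sigma^2\Delta c^\ve\simeq\dv(\sigma Y)^\ve-2\nabla\sigma\cdot Y$, that is, $\dv(\sigma^2\nabla c^\ve)\simeq\dv(\sigma Y)^\ve$. Therefore \eqref{ceq} implies
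$$\lim_{n\to\infty}\mathcal L_nc^\ve=\rho\,\partial_tc^\ve-J\cdot\nabla c^\ve-\dv(d\nabla c^\ve)\simeq h-cf,$$
where the limit in $n$ is strong in $L_{1,loc}$.

We take $k=c^\ve$ in \eqref{kato} and let $n\to\infty$, then $\ve\to0$. The flux tends to
$$\ee V+\nabla(d\,\ee/\rho)-(\ee/\rho)\nabla d$$
in the sense of distributions. The last two terms vanish, since $\ee=0$ where $d>0$ and $\nabla d=0$ a.e.\ where $d=0$. This proves \eqref{sub} for $\zeta$ supported in $P_I\cap\Om_T$. Finally, $V$ is continuous in $P_I$ and $V\cdot\nu=0$ on $\partial\Om$. Multiplying $\zeta$ by a cut-off in the distance to $\partial\Om$ extends \eqref{sub} to all of $P_I$.

{\it Step 2: the vacuum.} Let $\rho(t_0,x_0)=0$. If $0\notin I$, then $D(r)>0$ for small $r>0$, so $\ee=0$ near $(t_0,x_0)$. Assume now that $[0,2r_2]\subset I$ with $r_2>0$. Choose a neighborhood $Q=(t_1,t_2)\times(B_\ell(x_0)\cap\bar\Om)$ of $(t_0,x_0)$, with $t_1>0$, on which $\rho<r_2$. There $J=\nabla p$, where $p:=\Phi(\rho)$ and $\Phi(r):=\int_0^rA$.

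We first show that positivity persists in $Q$. Let $\rho(s,x_1)>0$. Take a small $\ell'$ and put $\psi(x):=(\ell'^2-|x-x_2|^2)_+^3$, where $x_2:=x_1$ if $x_1\in\Om$, and $x_2:=x_1-\ell'\nu(x_1)/2$ otherwise. Then
$$\psi(x_1)>0,\qquad\partial_\nu\psi\le0,\qquad\Delta\psi\ge-C\psi,\qquad|\nabla\psi|^2\le C\psi.$$
The $A_n$ are uniformly Lipschitz on $[0,2r_2]$. So, for large $K$ and small $\alpha>0$ independent of $n$, the function $\alpha e^{-K(t-s)}\psi$ is a subsolution of $\partial_ty=\dv(A_n(y)\nabla y)-Ly$. Since $f_n\ge-L\rho_n$, it stays below $\rho_n$ for large $n$. Hence $\rho(t,x_1)>0$ for $s\le t<t_2$.

Consequently, the continuous function
$$\Pi(t,x):=\int_{t_1}^tp(s,x)\,\rd s$$
is positive in $Q$ exactly where $\rho$ is. It satisfies $\partial_\nu\Pi=0$ on $\partial\Om$, and $\Delta\Pi(t)=\rho(t)-\rho(t_1)-\int_{t_1}^tf$ is bounded. Harnack's inequality and the gradient estimate, on balls of radius proportional to $\sqrt{\Pi(t,x)}$, give $|\nabla\Pi|^2\le C\Pi$ on compact subsets of $Q$.

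Let $\zeta$ be supported in $Q$ and let $0<\delta<1$. Define
$$\psi_\delta:=\min\Big\{1,\ \frac{(\ln(\Pi/\delta^2))_+}{|\ln\delta|}\Big\}.$$
Then $\zeta\psi_\delta$ has compact support in $P$, so it is admissible in \eqref{sub}, and $\psi_\delta\to\one_P$ as $\delta\to0$. Since $\ee\le2\rho$, it remains to show that $\iint\zeta(\rho|\partial_t\psi_\delta|+|\nabla p||\nabla\psi_\delta|)\to0$. As $\psi_\delta$ is non-decreasing in time,
$$\iint\zeta\rho|\partial_t\psi_\delta|\le C\sup\{\rho(t,x)\,;\,(t,x)\in\operatorname{supp}\zeta,\ \Pi(t,x)\le\delta\}\to0.$$
Next,
$$\iint\zeta|\nabla p||\nabla\psi_\delta|\le\frac C{|\ln\delta|}\Big(\int_Q\frac{|\nabla p|^2}{p+\delta^2}\Big)^{1/2}\Big(\int_{Q\cap\{\delta^2<\Pi<\delta\}}\frac{p+\delta^2}\Pi\Big)^{1/2}.$$
The last integral is at most $|\Om|(|\ln\delta|+T)$, because $p=\partial_t\Pi$. By \eqref{diss} and Fatou's lemma, the other one is at most
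$$C\int_0^{r_2}\frac{r\,\Phi'(r)}{\Phi(r)+\delta^2}\,\rd r=o(|\ln\delta|).$$
This proves \eqref{sub} in $Q$.
\end{proof}

\subsection{Diffusion with Threshold}\label{S5}

Assume (iii), and let $p$ be as in Section~\ref{S2}. Here $P=P_D$, so $c_n\to c$ strongly in $P$. By \eqref{diss} and \eqref{noflux}, we have $\Gamma:=\sqrt p\,|\nabla c|\one_P\in L_2(\Om_T)$ and $|G|\le C\sqrt p\,\Gamma$. Passing to the limit in $F_n$ and in \eqref{ent} gives
\begin{equation}\label{H}
F=cJ+G,\qquad\partial_tH\le\dv W+C,\qquad W:=c^2J+2cG.
\end{equation}
We show that the defect $m$ in \eqref{m} can jump upwards only where $z$ drops.

\begin{lem}\label{front}
We have $\partial_tm\le C(1+\Gamma^2)+C\nn$ in $\Om_T$.
\end{lem}

\begin{proof}
Put $\Gamma_\delta:=\Gamma+(|\nabla p|+|J|)/\sqrt{p+\delta^2}$. We apply \eqref{nk} with $\theta=\one_{(k_1,R)}\,p'/(p+\delta^2)$, use weak lower semicontinuity, and let $k_1\downarrow r_0$. As $\delta\to0$, the measures $|\ln\delta|^{-1}p'(k)\,\rd k/(p(k)+\delta^2)$ on $(r_0,R)$ concentrate at $r_0$, with mass tending to $2$. Hence
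\begin{equation}\label{log}
\limsup_{\delta\to0}\frac1{|\ln\delta|}\iint\zeta\,\Gamma_\delta^2\le C\nn(\zeta),\qquad0\le\zeta\in\C_c^\infty(\Om_T).
\end{equation}

Mollifying \eqref{eq} and \eqref{H} in $x$, we obtain
$$\partial_t\big(\rho^\ve H^\ve-(w^\ve)^2\big)\le\dv\big(\rho^\ve W^\ve+H^\ve J^\ve-2w^\ve F^\ve\big)-\mathcal R_\ve+C,$$
where $\mathcal R_\ve:=\nabla\rho^\ve\cdot W^\ve+\nabla H^\ve\cdot J^\ve-2\nabla w^\ve\cdot F^\ve$. The flux tends to $\rho W+HJ-2wF$. This is zero, since $H=\rho c^2$ in $P$ and $J=G=0$ elsewhere. Therefore
\begin{equation}\label{mR}
-\iint m\,\partial_t\zeta\le C\iint\zeta+\liminf_{\ve\to0}\iint\zeta|\mathcal R_\ve|.
\end{equation}
Omitting $t$, we write
\begin{gather*}
\mathcal R_\ve(x)=\int\!\!\int\phi_\ve(x-y)\nabla\phi_\ve(x-y')\cdot\Xi(y,y')\,\rd y\,\rd y',\\
\Xi(y,y'):=\rho(y')W(y)+H(y')J(y)-2w(y')F(y).
\end{gather*}
Thus
\begin{equation}\label{Rb}
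\iint\zeta|\mathcal R_\ve|\le C\int_{|\vartheta|<2}\iint\zeta^\ve(y)\,\frac{|\Xi(y,y+\ve\vartheta)|}\ve\,\rd y\,\rd t\,\rd\vartheta.
\end{equation}
In the rest of the proof, functions without argument are evaluated at $(t,y)$. We have $\Xi=0$ unless $(t,y)\in P$, and always
\begin{equation}\label{crude}
|\Xi|\le C(|J|+|G|)\le C\sqrt{p+\delta^2}\,\Gamma_\delta.
\end{equation}
If $(t,y')\in P$ as well, then
\begin{equation}\label{fine}
\Xi=\rho(y')\big[(c-c(y'))^2J+2(c-c(y'))G\big].
\end{equation}

Fix $\vartheta$, let $\delta<\ve<\sqrt\delta$, and put
$$M\psi(y):=\sup_{0<\ell<\sqrt\delta}\frac1\ell\int_0^\ell|\psi(y+s\vartheta)|\,\rd s.$$
By the one-dimensional maximal theorem, $M$ is bounded on $L_2$, uniformly in $\vartheta$ and $\delta$. For $(t,y)\in P$, call $\ve$ {\it good} if $\ve|J|\le p$ and $p(y'')\ge p/2$ for all $y''$ on the segment from $y$ to $y'=y+\ve\vartheta$. For good $\ve$ we have $|c-c(y')|\le C\ve\,M\Gamma/\sqrt p$, so \eqref{fine} gives $|\Xi|/\ve\le C(M\Gamma)^2$.

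If $\ve$ is not good and $p\ge\delta^2$, then $\sqrt p\le C\ve M\Gamma_\delta$. This is immediate if $\ve|J|>p$. Otherwise it holds because $\sqrt{p+\delta^2}$ drops by a fixed multiple of $\sqrt p$ along the segment. By \eqref{crude}, the integral of $|\Xi|\ve^{-2}$ over these $\ve$ is at most $C\Gamma_\delta M\Gamma_\delta$. If $p<\delta^2$, then \eqref{crude} bounds the integral over all $\ve\in(\delta,\sqrt\delta)$ by $C\Gamma_\delta$. Altogether, for a.e.\ $(t,y)$,
\begin{equation}\label{avg}
\int_\delta^{\sqrt\delta}\frac{|\Xi(y,y+\ve\vartheta)|}\ve\,\frac{\rd\ve}\ve\le C\big(|\ln\delta|(M\Gamma)^2+(M\Gamma_\delta)^2+1\big).
\end{equation}

Let $\tilde\zeta\ge0$ be a test function with $\tilde\zeta>\zeta$ on $\operatorname{supp}\zeta$. For small $\delta$ we have $\zeta^\ve(y)\le\tilde\zeta(y'')$ whenever $|y-y''|\le2\sqrt\delta$, so the weight $\tilde\zeta^{1/2}$ can be moved inside $M$. We average \eqref{Rb} over $(\delta,\sqrt\delta)$ with respect to $\rd\ve/\ve$ and let $\delta\to0$. By \eqref{avg} and \eqref{log},
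$$\liminf_{\ve\to0}\iint\zeta|\mathcal R_\ve|\le C\iint\tilde\zeta\,\Gamma^2+C\nn(\tilde\zeta).$$
We let $\tilde\zeta\downarrow\zeta$ and insert the result in \eqref{mR}.
\end{proof}

\begin{proof}[Proof of \eqref{k2} in case {\rm(iii)}]
By Lemma~\ref{front} and \eqref{n}, $\partial_t(m+Cz)$ is bounded above by an integrable function. Also $m+Cz=0$ in $P$, so $(*)$ applies for a.e.\ $x$. By \eqref{m} and \eqref{init}, $\ee(\cdot,x)$ vanishes a.e.\ outside $O_x$, and it has essential lower limit zero at the left end of every component of $O_x$.

By Lemma~\ref{loc}, $\partial_t\rho=f$ and $\partial_tw=h$ in $O_x$. Let $k(t)$ be a polynomial with rational coefficients, truncated at $\pm1$. The limit of the flux in \eqref{kato} is bounded by $C(|J|+\sqrt p\,\Gamma)$. Lemma~\ref{loc} thus gives, for a.e.\ $x$ and all such $k$,
$$\partial_t\ov{|w_n-k\rho_n|}\le\ov{|h_n-h|}+\ov{|f_n-f|}+|k'|\oo+|h-kf-k'\rho|\quad\text{in }O_x.$$
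On a compact interval of $O_x\cap\{\rho>0\}$, we let $k\to c(\cdot,x)$ in $W_1^1$. As $\rho\,\partial_tc=h-cf$, we obtain $\partial_t\ee\le\Sigma$ in $O_x\cap\{\rho>0\}$. Since $\ee\le2\rho$ and $\rho(\cdot,x)$ is continuous in $O_x$, it follows that $\ee(t,x)\le\int_0^t\Sigma(s,x)\,\rd s$ a.e. This completes the proof of Proposition~\ref{key}.
\end{proof}

\subsection{Proof of Theorem~\ref{T}}

\begin{proof}
Let $\mathcal X$ be a countable subset of the unit ball of $L_\infty(\R)$ which is dense in this ball for the norm of $L_1(\R;\varpi)$. Restoring the index $\chi$, we put
$$\omega(t):=\sup_{\chi\in\mathcal X}\int_\Om\ov{|w_{\chi,n}-w_\chi|}(t,x)\,\rd x.$$
By \eqref{mass} and Remark~\ref{R}, for $|\chi|\le1$ and $\psi\in L_\infty(0,\infty)$,
\begin{equation}\label{av}
\limsup_{n\to\infty}\int_0^t\Big\|\int_0^\infty\chi(a-s)\psi(a)(U_n-U)(s,a)\,\rd a\Big\|_1\rd s\le\|\psi\|_\infty\int_0^t\omega.
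\end{equation}
Let $u:=U/\lambda$, so that $\Lambda=\rho$, and let $v$ solve \eqref{2} with $v(0)=v^0$. Gronwall's lemma and \eqref{av} with $\psi=\beta$ give
$$\limsup_{n\to\infty}\,\sup_{s\le t}\|v_n(s)-v(s)\|_1\le C\int_0^t\omega.$$
The same bound holds for $B(v_n)-B(v)$. By weak lower semicontinuity it then holds, in $L_1((0,t)\times\Om)$, for the difference between $B(v_n)$ and its weak limit. With \eqref{mom} and \eqref{av} for $\psi=\gamma$, we get $X(t)\le C\int_0^t\omega$ for every $\chi\in\mathcal X$. Proposition~\ref{key} now yields
$$\omega(t)\le C\,\Theta\Big(C\int_0^t\omega\Big)\quad\text{for a.e.\ }t.$$
Since $1/\Theta$ is not integrable at zero, Osgood's lemma shows that $\omega=0$. Hence $\rho_n$, $v_n$, $\tilde v_n$, and all $w_{\chi,n}$ converge strongly in $L_1(\Om_T)$, and the limit $h$ is given by \eqref{mom}. The regularity of $\Lambda$ in Definition~\ref{D} follows from \eqref{diss}, with $\theta(r)=r^{-1}\one_{(k,R)}(r)$ and $k\downarrow r_0$.

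It remains to identify $F$, which vanishes outside $P$ by \eqref{noflux}. We have
$$F_n=\nabla\big(D_n(\rho_n)w_n\big)+w_n\big(E_n(\rho_n,\tilde v_n)-D_n'(\rho_n)\big)\nabla\rho_n,$$
and $\nabla\rho_n\rightharpoonup\nabla\rho$ in $L_{2,loc}(P)$. Hence
\begin{equation}\label{F}
F=\nabla\big(D(\rho)w\big)+w\big(E(\rho,v)-D'(\rho)\big)\nabla\rho\quad\text{in }P.
\end{equation}
By $(H_3)$, the last term is bounded by $C\sqrt{A(\rho,v)}\,|\nabla\rho|$. Thus $\nabla(D(\rho)w)\in L_2(P)$. Moreover, $|D(\rho)w|\le\rho D(\rho)$, which is continuous and vanishes outside $P$. By truncation, $D(\rho)w$ belongs to $L_2(0,T;W_2^1(\Om))$ and has zero gradient outside $P$. So \eqref{F} holds in all of $\Om_T$.

Testing $\partial_tw=\dv F+h$ with $\zeta(t,x)$, where $\partial_\nu\zeta=0$, gives \eqref{weak} for $\varphi=\lambda(a)\chi(a-t)\zeta(t,x)$. Here $\partial_t+\partial_a$ is the derivative along the lines $a-t=\mathrm{const}$. A general test function can be written as $\lambda(a)\psi(t,a-t,x)$, after extending $\varphi/\lambda$ to $a<0$ by a $\C^1$ reflection. We approximate $\psi$ by step functions of its second argument. The approximations of $\psi$, $\partial_t\psi$, $\nabla\psi$, and $\Delta\psi$ converge uniformly, and \eqref{weak} follows. A diagonal argument in $T$ completes the proof.
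\end{proof}

\begin{rem}\label{open}
We do not know whether $(H_1)$--$(H_3)$ alone suffice for non-radial data when $N\ge2$. Two situations remain open there. One is a mobility $E$ which depends on $v$ near densities at which $D$ vanishes and $E$ does not. The other is a threshold $r_0>0$ outside case {\rm(iii)}, for instance with $D\equiv0$ or $E\equiv0$. Conditions {\rm(i)--(iii)} enter only through Proposition~\ref{key}.
\end{rem}

\section{Non-Existence}

If young swarmers do not count towards $\Lambda$, an advancing front can collect them, and their density becomes a singular measure.

\begin{proof}[Proof of Theorem~\ref{T2}]
Choose non-negative $\chi_1\in\C_c^\infty(0,1/2)$ and $\chi_2\in\C_c^\infty(2,3)$ with $\int\chi_1^2=\int\chi_2=1$. Put
$$u^0(a,x):=\chi_1(a)+\tfrac16\,\chi_2(a)e^{-a}(1-x^2)_+.$$
Suppose that $(u,v)$ is a solution on $(0,T)$. We may assume $T\le1/2$.

Test functions independent of $x$ show that $\int_\Om u\,\rd x$ solves $\partial_ty+\partial_ay=-\mu y$. Hence $u=0$ unless $a-t<1/2$ or $2<a-t<3$, and only the second group contributes to $\Lambda$. Take $\varphi=\chi(a-t)e^a\zeta(t,x)$ in \eqref{weak}, where $\chi\in\C_c^\infty(1,4)$ equals $1$ on $[2,3]$. We find that $\Lambda$ is a bounded weak solution of the Neumann problem for $\partial_t\Lambda=\partial_x^2\Phi(\Lambda)$, with $\Phi'=A$. Such solutions are unique \cite[Chapter~11]{Va}. As $A(r)=r$ on $[0,1/2]$, $\Lambda$ is the Barenblatt solution
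$$\Lambda(t,x)=\frac{(s(t)^2-x^2)_+}{6(1+t)},\qquad s(t):=(1+t)^{1/3}<2.$$

Next, let $Y:=\int_0^\infty\chi_1(a-t)u\,\rd a$. By \eqref{weak} with $\varphi=\chi_1(a-t)\zeta(t,x)$,
$$\iint Y\,\mathcal G\zeta+\int_\Om\zeta(0)\,\rd x=0,\qquad\mathcal G:=\partial_t+\kappa\Lambda^2\partial_x^2-(1-3\kappa\Lambda)\,\partial_x\Lambda\,\partial_x.$$
Thus $\int_\Om Y(t)\,\rd x=4$ for a.e.\ $t$, and $Y=1$ a.e.\ on $\{|x|>s(t)\}$.

Let $\theta_\ve\in\C_c^\infty(-1,1)$ equal $1$ on $[-1+\ve,1-\ve]$, with $|\theta_\ve^{(j)}|\le C\ve^{-j}$ for $j\le2$. The function $\zeta_\ve:=\theta_\ve(x/s(t))$ satisfies $\partial_t\zeta_\ve=\partial_x\Lambda\,\partial_x\zeta_\ve$. Therefore
$$\mathcal G\zeta_\ve=\kappa\big(\Lambda^2\partial_x^2\zeta_\ve+3\Lambda\,\partial_x\Lambda\,\partial_x\zeta_\ve\big).$$
This is bounded uniformly in $\ve$, because $\Lambda\le C\ve$ on the support of $\partial_x\zeta_\ve$. It also tends to zero pointwise. We test with $\zeta_\ve$ times a function of $t$. Dominated convergence gives $\int_{|x|<s(t)}Y(t)\,\rd x=2$ for a.e.\ $t$. Hence $4=2+(4-2s(t))$, which contradicts $s(t)>1$.
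\end{proof}

\begin{thebibliography}{99}

\bibitem{Ay} B.~P. Ayati, {\it A structured-population model of Proteus mirabilis swarm-colony development}, J. Math. Biol. 52 (2006), 93--114.

\bibitem{Ba} C. Baiocchi, {\it Su un problema di frontiera libera connesso a questioni di idraulica}, Ann. Mat. Pura Appl. 92 (1972).

\bibitem{BHIM} M. Bertsch, D. Hilhorst, H. Izuhara, M. Mimura, {\it A nonlinear parabolic-hyperbolic system for contact inhibition of cell-growth}, Differ. Equ. Appl. 4 (2012).

\bibitem{BJ} D. Bresch, P.-E. Jabin, {\it Global existence of weak solutions for compressible Navier--Stokes equations: thermodynamically unstable pressure and anisotropic viscous stress tensor}, Ann. of Math. 188 (2018).

\bibitem{CFSS} J.~A. Carrillo, S. Fagioli, F. Santambrogio, M. Schmidtchen, {\it Splitting schemes and segregation in reaction cross-diffusion systems}, SIAM J. Math. Anal. 50 (2018).

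\bibitem{CD} G. Crippa, C. De Lellis, {\it Estimates and regularity results for the DiPerna--Lions flow}, J. Reine Angew. Math. 616 (2008).

\bibitem{Da} N. David, {\it Phenotypic heterogeneity in a model of tumor growth: existence of solutions and incompressible limit}, arXiv:2204.05590.

\bibitem{DB} E. DiBenedetto, {\it Continuity of weak solutions to a general porous medium equation}, Indiana Univ. Math. J. 32 (1983).

\bibitem{DL} R.~J. DiPerna, P.-L. Lions, {\it Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. 98 (1989), 511--547.

\bibitem{El} C. Elbar, {\it Global existence for a system without self-diffusion and different mobilities}, arXiv:2604.14775.

\bibitem{ES} S.~E. Esipov, J.~A. Shapiro, {\it Kinetic model of Proteus mirabilis swarm colony development}, J. Math. Biol. 36 (1998), 249--268.

\bibitem{Fr} E. Fr\'enod, {\it Existence result for a model of Proteus mirabilis swarm}, arXiv:math/0702761.

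\bibitem{GPS} P. Gwiazda, B. Perthame, A. \'Swierczewska-Gwiazda, {\it A two species hyperbolic-parabolic model of tissue growth}, arXiv:1809.01867.

\bibitem{Ja1} M. Jacobs, {\it Existence of solutions to reaction cross diffusion systems}, arXiv:2107.12412.

\bibitem{Ja2} M. Jacobs, {\it Lagrangian solutions to the porous media equation and reaction diffusion systems}, arXiv:2208.01792.

\bibitem{LSU} O.~A. Ladyzhenskaya, V.~A. Solonnikov, N.~N. Ural'tseva, {\it Linear and Quasilinear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

\bibitem{LW0} Ph. Lauren\c{c}ot, Ch. Walker, {\it On an age and spatially structured population model for Proteus mirabilis swarm-colony development}, arXiv:0712.3396.

\bibitem{LW} Ph. Lauren\c{c}ot, Ch. Walker, {\it Proteus mirabilis swarm-colony development with drift}, arXiv:0809.1350.

\bibitem{LL} C. Le Bris, P.-L. Lions, {\it Existence and uniqueness of solutions to Fokker--Planck type equations with irregular coefficients}, Comm. Partial Differential Equations 33 (2008).

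\bibitem{Lie} G.~M. Lieberman, {\it Second Order Parabolic Differential Equations}, World Scientific, 1996.

\bibitem{Li} P.-L. Lions, {\it Mathematical Topics in Fluid Mechanics}, Vol.~2, Oxford Univ. Press, 1998.

\bibitem{MM} S. Makida, H. Murakawa, {\it Existence of weak solutions to a two-component cross-diffusion system with a common pressure, nonlocal interactions, and growth}, arXiv:2612.28232.

\bibitem{Ma} H. Matano, {\it Nonincrease of the lap-number of a solution for a one-dimensional semilinear parabolic equation}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 29 (1982).

\bibitem{MKK} G.~S. Medvedev, T.~J. Kaper, N. Kopell, {\it A reaction-diffusion system with periodic front dynamics}, SIAM J. Appl. Math. 60 (2000).

\bibitem{PX} B.~C. Price, X. Xu, {\it Global existence theorem for a model governing the motion of two cell populations}, arXiv:2004.05939.

\bibitem{Sk} J. Skrzeczkowski, {\it Global solutions to cross-diffusion systems with independent advections in one dimension}, arXiv:2603.20153.

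\bibitem{Va} J.~L. V\'azquez, {\it The Porous Medium Equation}, Oxford Univ. Press, 2007.

\bibitem{Wi} M. Wildes, {\it Incompressible limit for an age-structured tumor model}, arXiv:2603.04331.

\end{thebibliography}

\end{document}
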